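\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EMITL}{\textsf{EMITL}}
\newcommand{\MITL}{\textsf{MITL}}
\newcommand{\MTL}{\textsf{MTL}}
\newcommand{\TPTL}{\textsf{TPTL}}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\TA}{\textsf{TA}}
\newcommand{\DTA}{\textsf{DTA}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}[1]{\mathtt{#1}}

\title{A Dichotomy for Synthesis from Timed Logics\\ with Automata Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

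\begin{document}
\maketitle

\begin{abstract}
Metric Interval Temporal Logic (\MITL) and its extension with automata modalities (\EMITL) have decidable satisfiability and model-checking problems, but their synthesis problem is undecidable. The usual remedy is to restrict attention to formulae that translate into deterministic timed automata. We show that, over finite timed words, this remedy is the only one. Take any set of \EMITL{} formulae, and allow specifications that apply them to events selected in \LTL{} and combine the results with a deterministic plant. Synthesis is decidable for these specifications if and only if every formula in the set is equivalent to a deterministic timed automaton. Two uses of any one other formula make it undecidable. We also show how to decide whether a formula has an equivalent deterministic timed automaton, with no bound on clocks or constants given in advance. Both results hold as well for all time-bounded properties definable by timed automata, in \MTL, or in monadic second-order logic.
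\end{abstract}

\section{Introduction}

\paragraph{Timed logics.}
\MITL~\cite{AFH96} attaches non-singular time intervals to the modalities of \LTL. Its extension \EMITL~\cite{Wilke94} lets any finite automaton serve as a modality. Both logics translate into timed automata (\TA s)~\cite{AFH96,Wilke94,Ferrere18}, so satisfiability and model checking are decidable for them. Ho~\cite{Ho19} showed that one-sided intervals already give the full expressive power of \EMITL, and that with such intervals both problems are PSPACE-complete.

\paragraph{Synthesis.}
The third classical problem asks for a controller that meets a specification against every environment. It is undecidable for \MITL~\cite{DGRR09}. Brihaye et al.~\cite{BEG16} asked whether some meaningful restriction of the logic restores decidability. They found that the problem stays undecidable for a long list of fragments, even over finite words. On the other hand, synthesis is decidable whenever the specification is given by a deterministic timed automaton (\DTA)~\cite{DM02,AFHMS03}. We call a formula \emph{deterministic} if some \DTA{} accepts its language.

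\begin{example}\label{ex:intro}
The formula $\mathbf G(p\Rightarrow\mathbf F_{[0,2]}\,q)$ is deterministic, since it suffices to time the oldest unanswered request. The formula $\mathbf G(p\Rightarrow\mathbf F_{[1,2]}\,q)$ is not (Example~\ref{ex:window}).
\end{example}

This leaves a gap. The undecidability proofs use formulae designed for the purpose, and they say nothing about a fragment that avoids those formulae. Such a fragment might contain non-deterministic formulae and still admit a synthesis algorithm of a different kind.

\paragraph{Contributions.}
We close this gap for specifications over finite words. For a set $\Phi$ of formulae, let $\Spec(\Phi)$ consist of the Boolean combinations of \DTA s, which describe the plant, and of \emph{instances} of formulae from $\Phi$. An instance evaluates a formula on the events picked out by untimed \LTL{} conditions. Our main result (Theorem~\ref{thm:main}) is the following.
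\begin{quote}
\emph{For every set $\Phi$ of \EMITL{} formulae, synthesis is decidable for $\Spec(\Phi)$ if and only if all formulae in $\Phi$ are deterministic. Whether a given formula is deterministic is decidable.}
\end{quote}
Thus \EMITL{} has a greatest fragment with decidable synthesis, in this sense, and one can test membership in it. The same dichotomy holds for every time-bounded property definable in metric monadic second-order logic (Corollary~\ref{cor:bounded}). Some way of reusing a formula, such as instances, has to be part of the statement, because synthesis over a single bounded time domain is decidable even for that logic~\cite{JORW11}.

The difficulty is that the reduction must work with an arbitrary non-deterministic formula. All we know of it is that its truth can depend on arbitrarily many past timestamps. We make this dependence observable by evaluating the formula on two words that differ by one small displacement. We then show that arbitrarily many such tests can be offered in one time unit, and that the best trade-off between events spent and tests offered is exactly linear along a progression. This allows a counter value to be handed from one time unit to the next without ever growing.

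\paragraph{Related work.}
Synthesis is undecidable for non-deterministic \TA s~\cite{DM02}, even with one clock~\cite{LLPP26}, and for \MTL~\cite{BBC06}. Decidability can be regained by fixing the resources of the controller~\cite{DM02,BBC06,BEG16}. Other approaches reach \DTA s through past-time constraints~\cite{DGRR09}, bounded variability~\cite{NP10} or approximation~\cite{BDLL14}. We borrow from~\cite{BBC06,DGRR09,BEG16} the idea of letting the environment challenge a simulation after the fact.

It is undecidable whether a \TA{} has an equivalent \DTA~\cite{Finkel06}, even if the \TA{} has one clock~\cite{CLP20a}. Clemente, Lasota and Pi\'orkowski~\cite{CLP20b} decide separability by \DTA s with a \emph{given} number of clocks. Applied to a formula and its negation, this tests determinism for that number of clocks. Our test needs no such bound.

Several tools come from earlier work. Memorable values are from~\cite{BLP10}, and the construction of a \DTA{} from residuals follows~\cite{BL12,CLP20a}. The encoding of bounded time by finite words is from~\cite{ORW09}, and the argument for lossy counters is from~\cite{AJ96,Mayr03}. An untimed result in a similar spirit is that adding a non-regular language with a neutral letter to \MSO{} causes undecidability~\cite{BKSZ20}.

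\section{Timed logics, automata and games}

\paragraph{Timed languages.}
A \emph{timed word} over a finite alphabet $\Sigma$ is a finite sequence of \emph{events} $(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with real timestamps $\tau_1\le\dots\le\tau_n$. Timestamps may be negative. The word lies \emph{within} $J\subseteq\R$ if all its timestamps do, and its \emph{duration} is $\tau_n-\tau_1$. The \emph{class} of a timestamp, or of an event, is its fractional part.

A \emph{warp} is an increasing bijection $\alpha$ of $\R$ with $\alpha(t+1)=\alpha(t)+1$ for all $t$. Warps act on timed words through their timestamps, and they preserve all comparisons of time differences with integers. We write $G$ for the group of warps that fix $0$. Its elements preserve integer parts and act on classes.

\paragraph{Extended timed logics.}
The formulae of \EMITL{} are generated by
\[
\varphi ::= \top \mid \sigma \mid \varphi\wedge\varphi \mid \neg\varphi \mid \A_I(\varphi_1,\dots,\varphi_n).
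\]
Here $\sigma\in\Sigma$, $\A$ is a finite automaton over $\{1,\dots,n\}$, and $I$ is a non-singular interval with endpoints in $\N\cup\{\infty\}$. The last formula holds at position $i$ if there are $j\ge i$ with $\tau_j-\tau_i\in I$ and a word $a_i\cdots a_j$ accepted by $\A$ such that $\varphi_{a_\ell}$ holds at $\ell$ for all $i\le\ell\le j$. The language of a formula consists of the nonempty words that satisfy it at position $1$. Both \MITL{} and \LTL{} are fragments.

\emph{Metric} \MSO{} is monadic second-order logic over the positions of a timed word, with predicates for the letters, the order, and the relations $\tau_y-\tau_x<c$ and $\tau_y-\tau_x\le c$ for $c\in\N$. Formulae of \EMITL, \MTL{} and \TPTL{} translate into it directly, as do \TA s. Every language definable in it is invariant under warps.

\paragraph{Timed automata.}
We use the \TA s of~\cite{AD94} on finite words, with guards that compare single clocks to natural numbers. The first transition has no guard and resets all clocks, and the initial location is never entered again. A language is \emph{deterministic} if a \DTA{} accepts it. We need two known facts.

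First, from an \EMITL{} formula one can compute \TA s for its language and for the complement~\cite{Wilke94,Ferrere18}. (For finite words, pad with events that carry a fresh letter.)

Second, let $C$ be the largest constant of a \TA. Its configurations fall into finitely many \emph{regions}~\cite{AD94}. Two configurations are in the same region if they have the same location, the same clocks exceed $C$, and some warp maps the current time and the reset times of the remaining clocks of one to those of the other. A region that is reachable from a configuration is reachable by a word with no more events than there are regions, and with delays at most $C+1$.

\paragraph{Specifications.}
Let $\Gamma$ be the alphabet of the system. A \emph{selector} is a family $\gamma=(\gamma_\sigma)_{\sigma\in\Sigma}$ of \LTL{} formulae over $\Gamma$, no two of which hold at the same position. Given a timed word $\rho$ over $\Gamma$, we obtain $\gamma(\rho)$ by relabelling with $\sigma$ each event at which $\gamma_\sigma$ holds and deleting all other events. An \emph{instance} of a language $L$ over $\Sigma$ is a language
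\[
L[\gamma]=\{\rho : \gamma(\rho)\in L\}.
\]
For a set $\Phi$ of languages or formulae, $\Spec(\Phi)$ is the set of Boolean combinations of \DTA s and instances of members of $\Phi$. An instance of an \EMITL{} formula can itself be written in \EMITL, by letting each modality skip the deleted events. So if $\Phi\subseteq\EMITL$, satisfiability is decidable for $\Spec(\Phi)$.

\paragraph{The synthesis problem.}
The alphabet $\Gamma$ is partitioned between a controller and an environment. In each step the controller proposes a delay $d\ge0$ and one of its letters. The environment either accepts the proposal or substitutes a delay $d'\le d$ and one of its own letters. The resulting event is appended to the play. As in~\cite{AFHMS03}, nobody can win by stopping time. The controller wins a play if
\begin{itemize}[nosep]
\item time diverges and every nonempty prefix satisfies the specification, or
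\item time converges and only finitely many proposals were accepted.
\end{itemize}
The \emph{synthesis problem} asks whether the controller has a winning strategy. There is no bound on its resources or on the number of events per time unit. The following routine fact is proved in Appendix~\ref{app:det}.

\begin{proposition}\label{prop:det}
From a \DTA{} for $L$ and a selector $\gamma$ one can compute a \DTA{} for $L[\gamma]$. Synthesis is decidable for specifications given by \DTA s.
\end{proposition}

\paragraph{Codes.}
Fix $N\ge1$, and consider a tuple of timed words within $[-N,N)$. A \emph{code} of the tuple is a sequence of \emph{columns}, each terminated by $\#$. The first column lists the events of class $0$. The others list the events of the remaining classes, one class per column, in increasing order. Empty columns may be inserted anywhere after the first. A column lists its events component by component, in word order, and records the component, integer part and letter of each. A code determines the tuple up to $G$. Call a $G$-invariant property of tuples \emph{regular} if its set of codes is a regular language.

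\begin{lemma}[cf.~\cite{ORW09}]\label{lem:codes}
A property is regular if it is expressed by a metric \MSO{} formula, which may also refer to integer parts and compare classes with each other and with $0$. Regular properties are closed under Boolean operations and under quantification over timed words within $[-N,N)$. All of this is effective.
\end{lemma}

\begin{proof}
Every atomic predicate is first-order definable on codes. For instance, $\tau_y-\tau_x<c$ holds if the integer parts differ by less than $c$, or if they differ by exactly $c$ and $y$ is in an earlier column than $x$. Now apply B\"uchi's theorem. To quantify a component existentially, erase its events from the codes, and then close under insertion and deletion of empty columns after the first. This preserves regularity, and it is correct by $G$-invariance.
\end{proof}

\section{Determinisability}

Throughout this section and the next, $L$ is a language defined by a metric \MSO{} sentence, and $C\ge1$ bounds the constants of that sentence. A \emph{history} is a timed word within $(-\infty,0]$, and a \emph{continuation} is one within $[0,\infty)$. Two histories are \emph{equivalent}, written $w\equiv w'$, if $wy\in L\Leftrightarrow w'y\in L$ for all continuations $y$. The group $G$ preserves this relation.

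\paragraph{Horizons.}
We say that an integer $N\ge1$ is a \emph{horizon} for $L$ if:
\begin{enumerate}[label=(H\arabic*),nosep]
\item every history is equivalent to a history within $[-N,0]$;
\item any two inequivalent histories are distinguished by a continuation within $[0,N)$.
\end{enumerate}

\begin{proposition}\label{prop:horizon}
The language of an \EMITL{} formula has a horizon, which can be computed from the formula.
\end{proposition}

\begin{proof}
Let $\psi$ be the formula, and let $\mathcal N^+$ and $\mathcal N^-$ be \TA s for its language $L$ and for the complement. Increase $C$ so that it also bounds their constants.

For (H2), suppose that $wy\in L$ and $w'y\notin L$. Take accepting runs of $\mathcal N^+$ on $wy$ and of $\mathcal N^-$ on $w'y$. At time $0$ they form a configuration of the product automaton from which some continuation is accepted. By the region bound, a continuation of computably bounded length and delays is accepted too. It distinguishes $w$ from $w'$.

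For (H1), we first show that a continuation affects the distant past in only boundedly many ways. Define $h(\chi)$ for the subformulae $\chi$ of $\psi$. It is $0$ for atoms, and Boolean operators take the maximum. For $\chi=\A_I(\varphi_1,\dots,\varphi_n)$ put $h(\chi)=h'(\chi)+c$, where $h'(\chi)=\max_a h(\varphi_a)$ and $c$ is the largest finite endpoint of $I$. Let $H=h(\psi)$.

Fix a word $z$ within $[-H,0]$, and let $y$ be a continuation. For each subformula $\chi=\A_I(\varphi_1,\dots,\varphi_n)$, let $m_\chi$ be the first position of $zy$ with timestamp at least $-h'(\chi)$. Record the set of states from which $\A$ can accept, ignoring $I$, when it starts reading at $m_\chi$. If there is no such position, record the empty set. Call the tuple of these sets the \emph{type} of $y$. There are at most $2^s$ types, where $s$ is the total number of automaton states in $\psi$.

Let $u$ be any word within $(-\infty,-H)$. We claim that the truth of $\chi$ in $uzy$, at positions with timestamp below $-h(\chi)$, depends on $y$ only through its type. Only the case of a modality needs an argument. Witnesses before $m_\chi$ are handled by the induction hypothesis. Every position from $m_\chi$ on is more than $c$ time units away. If $I$ is bounded, no such position is a witness. If $I$ is unbounded, all of them meet the time constraint, so the run up to $m_\chi$ and the recorded set decide whether one is a witness. This proves the claim. In particular, if $u$ is nonempty, then whether $uzy\in L$ depends on $y$ only through its type.

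Now let $w=uz$ be a history, split at time $-H$ as above. If $u$ is empty, there is nothing to prove. If $u$ ends before $-H-C-1$, translate it so that it ends at that time. This gives an equivalent history. Choose continuations $y_1,\dots,y_R$, one of each type. For each $i$, choose an accepting run of $\mathcal N^+$ or $\mathcal N^-$ on $uzy_i$.

After $u$, these runs form a configuration of a product of $R\le2^s$ automata. Its region is also reached by a nonempty word $u_0$ of computably bounded duration. Warp $u_0$ so that it ends when $u$ ends, with the same values for all clocks not exceeding $C$. This increases its duration by less than $1$. All $R$ runs continue from there, so $u_0zy_i\in L\Leftrightarrow uzy_i\in L$ for every $i$. By the claim, $u_0z\equiv uz$.
\end{proof}

\paragraph{Memory.}
A class $\theta\in(0,1)$ is \emph{forgotten} by a history $w$ if it has an open neighbourhood $U\subseteq(0,1)$ such that $\alpha(w)\equiv w$ for every $\alpha\in G$ that is the identity outside $U+\Z$. Otherwise $\theta$ is \emph{memorable} for $w$. The \emph{memory} of $L$ is the supremum, over all histories, of the number of memorable classes.

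Every memorable class is the class of an event of $w$. Equivalent histories have the same memorable classes, and $\alpha\in G$ maps those of $w$ to those of $\alpha(w)$. A forgotten class also stays forgotten, in the following sense.
\begin{itemize}
\item[$(\ast)$] Let $y$ lie within $[0,d]$. Suppose that $\theta$ is forgotten by $w$, and that it is not the class of $d$ or of an event of $y$. Then the class of $\theta-d$ is forgotten by the history obtained by translating $wy$ by $-d$.
\end{itemize}
Indeed, a warp that moves only points close to $\theta+\Z$ fixes $y$ and $d$, and it maps $w$ to an equivalent history.

\paragraph{Tests.}
Let $0<t<t'<1$. A \emph{test} with \emph{interval} $[t,t']$ is a pair $(y,y')$ of continuations such that no event of $y$ has its class in $(t,t']$, and $y'$ results from $y$ by delaying every event of class $t$ by $t'-t$. The test \emph{succeeds} on $w$ if exactly one of $wy$ and $wy'$ belongs to $L$.

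\begin{lemma}\label{lem:tests}
Let $w$ be a history.
\begin{enumerate}[label=(\roman*),nosep]
\item The interval of a test that succeeds on $w$ contains a memorable class.
\item If $\alpha\in G$ fixes every memorable class, then $\alpha(w)\equiv w$.
\item If $N$ is a horizon, then every neighbourhood of a memorable class contains the interval of a test within $[0,N)$ that succeeds on $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s\in[t,t']$, let $y_s$ be $y$ with the events of class $t$ moved to class $s$. Suppose that $s$ is forgotten. For $s'\in[t,t']$ close to $s$, some $\alpha\in G$ satisfies $\alpha(y_s)=y_{s'}$ and $\alpha(w)\equiv w$. Then
\[
wy_s\in L\iff\alpha(w)y_{s'}\in L\iff wy_{s'}\in L.
\]
So if the whole interval is forgotten, membership of $wy_s$ is locally constant in $s$, and hence constant.

For the other two parts, let $\alpha\in G$ satisfy $\alpha(w)\not\equiv w$, and let $y$ distinguish the two histories. Put $\beta=\alpha^{-1}$. Exactly one of $wy$ and $w\beta(y)$ is in $L$. Transform $y$ into $\beta(y)$ one class at a time. First move the classes $s$ with $\beta(s)<s$, in increasing order, and then those with $\beta(s)>s$, in decreasing order. As $\beta$ is increasing, no move meets another class of the current word. Each move is therefore a test, possibly read backwards, and one of these tests succeeds. Its interval has endpoints $s$ and $\beta(s)$, so it contains no fixed point of $\alpha$.

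By (i), $\alpha$ moves a memorable class, which proves (ii). For (iii), choose $\alpha$ to be the identity outside $U+\Z$, where $U$ is the given neighbourhood, and use (H2) to choose $y$.
\end{proof}

\begin{example}\label{ex:window}
Consider $\mathbf G(p\Rightarrow\mathbf F_{[1,2]}\,q)$ and a history with $p$-events at $n$ distinct times in $(-1,0)$. Let $s$ be one of these times, and let $\varepsilon>0$ be small. The continuation with $q$-events at $s+1-\varepsilon$ and $s+2+\varepsilon$ answers every request except the one at $s$. Delaying its first event by $\varepsilon$ answers that one too. Hence all $n$ classes are memorable, and the memory is infinite.
\end{example}

\paragraph{From finite memory to \DTA s.}
In the presence of a horizon, memory characterises determinism and can be computed.

\begin{theorem}\label{thm:memory}
Suppose that $L$ has a horizon $N$. If a \DTA{} with $n$ clocks accepts $L$, then the memory of $L$ is at most $n$. If the memory is $B<\infty$, then a \DTA{} with $B+1$ clocks accepts $L$. The memory, finite or not, can be computed from $N$ and a sentence defining $L$.
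\end{theorem}

\begin{proof}
A \DTA{} takes the same transitions on $w$ and on $\alpha(w)$. If $\alpha\in G$ fixes the last reset time of every clock, it reaches the same configuration on both. So only the classes of these $n$ reset times can be memorable.

Now let the memory be $B<\infty$. We first show that there are finitely many histories up to $\equiv$ and $G$. By (H1), we need only consider histories $w$ within $[-N,0]$. Cut $[0,1)$ into $B+1$ equal arcs, and let $S$ be the set of their left endpoints. After applying an element of $G$, we may assume that the memorable classes of $w$ lie in $S$, and that every class of $w$ outside $S$ lies in the open left half of an arc.

By Lemma~\ref{lem:tests}(ii), moving a continuation $y$ by a warp that fixes $S$ does not affect whether $wy\in L$. By (H2), two histories of this form are therefore equivalent as soon as they agree on the continuations $y$ within $[0,N)$ whose classes lie in $S$ or in the open right halves. For such $y$, the word $wy$ has a code
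\[
u_1v_1\cdots u_{2B+2}v_{2B+2}
\]
in which the $u_i$ depend only on $w$ and the $v_i$ only on $y$. The codes of the words of $L$ within $[-N,N)$ form a regular language by Lemma~\ref{lem:codes}. The images of the $u_i$ in its finite syntactic monoid determine $w$ up to $\equiv$, as required.

We now build the \DTA. Let $w$ be the nonempty word read so far, translated to end at time $0$. For each memorable class $\theta$, let $s_\theta$ be the last timestamp of that class in $w$. Then $s_\theta>-C$. Otherwise all events of class $\theta$ would be more than $C$ time units away from every continuation, and moving them slightly would change no atomic predicate.

The automaton keeps one clock that was reset at time $0$ and one for each $s_\theta$. Its location records which clock is which. It also records the $G$-orbit of the pair formed by the equivalence class of $w$ and the set of the $s_\theta$. There are finitely many locations, and the location determines whether $w\in L$.

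Let the next event be $(\sigma,d)$. By $(\ast)$, the timestamps to be kept after it are among $0$, the $s_\theta$ and $d$. So $B+1$ clocks suffice. It remains to check that the update depends only on the location, on $\sigma$, and on the comparisons of the clocks with the integers up to $2C$.

Suppose that $(w,d)$ and $(\tilde w,\tilde d)$ agree on these data, and that $d\le C$. All clocks are then at most $2C$, so the comparisons locate $d$ relative to all integer translates of the stored timestamps. Hence some $\alpha\in G$ maps the stored timestamps of $w$ to those of $\tilde w$ and maps $d$ to $\tilde d$. Since the locations agree, Lemma~\ref{lem:tests}(ii) gives $\alpha(w)\equiv\tilde w$. The warp $t\mapsto\alpha(t+d)-\tilde d$ then identifies the two successors. If $d>C$, the successor has no memorable class, and replacing $d$ by $C+1$ turns it into an equivalent history. Every element of $G$ fixes $C+1$, so the same argument applies.

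Finally, by Lemma~\ref{lem:tests}(i) and (iii), a class $\theta$ of $w$ is memorable if and only if some test within $[0,N)$ succeeds on $w$ with an interval that contains $\theta$ and no other class of $w$. Consider the pairs $(w,z)$ where $w$ is a history within $[-N,0]$ and $z$ lies within $(0,1)$ and has one event at each memorable class of $w$. By Lemma~\ref{lem:codes}, they form an effectively regular property. By (H1), the memory is the supremum of $|z|$, which can be read off a finite automaton for the codes.
\end{proof}

\section{From infinite memory to undecidability}

We now assume that $L$ has a horizon $N$ and infinite memory. Let $\mathcal D$ be a deterministic finite automaton for the codes of the words of $L$ within $[-N,N)$, and let $K$ be the size of its transition monoid.

\paragraph{The first unbounded time unit.}
By (H1), the histories within $[-N,0]$ have unboundedly many memorable classes. By $(\ast)$ with $d=0$, so do those within $[-N,0)$. Let $k\le N$ be least such that the histories within $[-k,0)$ have unboundedly many memorable classes. Then $k\ge1$. Let $B$ bound the number of memorable classes of histories within $[-(k-1),0)$.

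The \emph{instants} of a history are its distinct timestamps in $(-1,0)$. By $(\ast)$ with $d=1$, a history within $[-k,0)$ with $\ell$ instants has at most $B+\ell$ memorable classes.

\paragraph{Offers.}
The controller will have to present many tests in one time unit, without knowing which of them will be checked. The tests must therefore share their beginnings. An \emph{offer of size $m$} consists of a history $w$ within $[-k,0)$, a word $x$ within $[0,1)$ called the \emph{spine}, numbers
\[
0<s_1<t_1<t_1'<s_2<\dots<s_m<t_m<t_m'<1,
\]
and tests $(y_i,y_i')$ within $[0,N)$ for $1\le i\le m$, such that for every $i$:
\begin{itemize}[nosep]
\item the test $(y_i,y_i')$ has interval $[t_i,t_i']$ and succeeds on $w$;
\item $y_i$ and $x$ coincide on $[0,s_i)$;
\item $y_i$ has at most $K$ events at each time in $t_i+\Z$.
\end{itemize}
Elements of $G$ map offers to offers. Let $g(\ell)$ be the largest size of an offer whose history has exactly $\ell$ instants. The intervals of an offer are disjoint, so $0\le g(\ell)\le B+\ell$ by Lemma~\ref{lem:tests}(i).

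\begin{lemma}\label{lem:spine}
The function $g$ is unbounded.
\end{lemma}

\begin{proof}
Take a history $w$ within $[-k,0)$ with $n$ memorable classes. Lemma~\ref{lem:tests}(iii) gives $n$ tests within $[0,N)$ that succeed on $w$ and have disjoint intervals. In a test $(y,y')$ with interval $[t,t']$, the events of $y$ at a time $t+j$ form the same factor in the codes of $wy$ and of $wy'$. Replace them, in both words, by a shortest sequence with the same effect on $\mathcal D$. Now every test meets the bound $K$.

Let $s\in(0,1)$ lie to the left of the intervals of some of these tests. The \emph{left part} of such a test $(y,y')$ consists of the events of $y$ of class less than $s$. These are also the events of $y'$ of class less than $s$. Its \emph{state at $s$} is the state of $\mathcal D$ after the columns of $wy$ of class less than $s$. If two tests have the same state at $s$, we can give one of them the left part of the other. The result is a test with the same interval, and it still succeeds and meets the bound $K$.

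Choose $s_1$ to the left of all the intervals. Let $I_1$ be a largest group of tests with the same state at $s_1$, and give them all the left part of one of them. Given $I_i$, let $(y_i,y_i')$ be the member with the leftmost interval, and choose $s_{i+1}$ between that interval and the others. Among the other members, let $I_{i+1}$ be a largest group with the same state at $s_{i+1}$, and again give them all the left part of one of them. This does not change their common events of class less than $s_i$.

We have $|I_1|\ge n/|\mathcal D|$ and $|I_{i+1}|\ge(|I_i|-1)/|\mathcal D|$. So the number $m$ of steps tends to infinity with $n$. By construction, $y_m$ and $y_i$ have the same events of class less than $s_i$. The restriction of $y_m$ to $[0,1)$ is thus a spine, and we have an offer of size $m$.
\end{proof}

The next lemma gives an exact rate of exchange between instants and tests. An approximate rate would not be enough, since any surplus could accumulate from one time unit to the next.

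\begin{lemma}\label{lem:rate}
There are integers $\ell_0,m_0\ge0$ and $a,b\ge1$ such that $g(\ell_0+an)=m_0+bn$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Write the numbers $s_i,t_i,t_i'$ as a timed word $z$ with three letters. A triple $(w,x,z)$ extends to an offer if, for each group $s_i,t_i,t_i'$ in $z$, there are $y_i$ and $y_i'$ that meet the three conditions. By Lemma~\ref{lem:codes}, this property is regular. A finite transducer can read a code and output one symbol for each instant of $w$ and another for each $s_i$. By Parikh's theorem, the set of pairs $(\ell,m)$ realised by offers is semilinear.

Semilinear sets are exactly the sets definable in Presburger arithmetic~\cite{GS66}, so the graph of $g$ is semilinear too. As $g$ is unbounded, one of the linear sets making up this graph has a period $(a,b)$ with $b\ge1$. Since $g$ is a function, $a\ge1$. Let $(\ell_0,m_0)$ be the base of that linear set.
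\end{proof}

\paragraph{Lossy counters.}
Let $M$ be a deterministic two-counter machine, started with both counters at zero. We build a machine $M'$ with four counters: those of $M$, a step counter and a reserve. An instruction of $M'$ may test counters for zero, and it adds a vector $\delta\in\{-1,0,1\}^4$ with sum $0$. Counters tested for zero are left unchanged. The machine $M'$ simulates $M$ and increments the step counter after every simulated step. It takes each increment from the reserve and returns each decrement to it. When $M$ halts, $M'$ empties the other three counters into the reserve and starts again.

A \emph{lossy run} is a path of instructions from the initial state, together with vectors $v_r,v_r'\in\N^4$. Here $v_r$ passes the zero tests of the $r$-th instruction, $v_r'=v_r+\delta$ for the vector $\delta$ of that instruction, and $v_{r+1}\le v_r'$. The first vector is arbitrary.

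If $M$ halts, then a large enough reserve gives an infinite run with no losses. Conversely, in an infinite lossy run the sum of the counters never increases, so the losses eventually stop. From then on, the step counter can grow only boundedly often between restarts, so there are infinitely many restarts. After two of them the simulation starts from zero, is faithful, and reaches the halting state. Hence
\begin{equation}\label{eq:lossy}
\text{$M$ halts if and only if $M'$ has an infinite lossy run.}
\end{equation}

\paragraph{The protocol.}
The controller will simulate $M'$ at one instruction per time unit. It represents a counter value $n$ by a history with $\ell_0+an$ instants. In the next time unit it must justify that value by an offer of size $m_0+bn$.

The environment has a single letter $\ev{chk}$. The controller has a letter $\ev{tick}_e$ for each instruction $e$. For each counter $j$, each $\sigma\in\Sigma$ and each $1\le p\le k$, it also has the letters
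\[
\ev{hist}_{j,p,\sigma},\quad \ev{spine}_{j,\sigma},\quad \ev{probe}_{j,\sigma},\quad \ev{col}_{j,\sigma},\quad \ev{col}'_{j,\sigma},\quad \ev{open}_j,\quad \ev{left}_j,\quad \ev{right}_j.
\]
The last three are called \emph{markers}. We count time from the first event and call $[r,r+1)$ \emph{round $r$}. The \emph{history of counter $j$ for round $r$} consists of the events $\ev{hist}_{j,p,\sigma}$ of round $r-p$, for $1\le p\le k$, labelled by $\sigma$ and translated by $-r$. Its \emph{spine} consists likewise of the events $\ev{spine}_{j,\sigma}$ of round $r$. The controller must obey the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item The first event of round $r$ is a tick at time $r$, and the round has no other tick.
\item Rounds before $k$ contain only ticks and $\ev{hist}$ events. From round $k$ on, the ticks name a path of instructions from the initial state of $M'$. In each such round, the markers of counter $j$ come in triples $\ev{open}_j,\ev{left}_j,\ev{right}_j$, at strictly increasing times in $(r,r+1)$.
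\item Each $\ev{left}_j$ is followed, immediately and with no delay, by a word of at most $K$ letters $\ev{col}_{j,\sigma}$. The next $\ev{right}_j$ is preceded in the same way by the primed copy of that word. These letters occur nowhere else. No $\ev{probe}_{j,\sigma}$ has its timestamp in the closed interval between the two markers.
\item In a round $r\ge k$, write $P$ for each $\ev{open}_j$. Write $Q$ for the first event $\ev{hist}_{j,1,\sigma}$ at each time in $(r,r+1)$ that has one. The resulting word must be of the form
\[
P^{m_0}Q^{\ell_0}(P^bQ^a)^n\,u,
\]
where $u$ is empty, $Q^a$ or $P^b$ according as the instruction adds $0$, $1$ or $-1$ to counter $j$. If the instruction tests counter $j$ for zero, then $n=0$.
\end{enumerate}
By (R4), round $r$ has $m_0+b\,v_r(j)$ letters $P$ and $\ell_0+a\,v_r'(j)$ letters $Q$, for vectors $v_r,v_r'\in\N^4$ that are related as the instruction demands. The letters $Q$ are the instants of the history for round $r+1$.

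A \emph{$j$-challenge} is a first $\ev{chk}$ that follows a $\ev{right}_j$ immediately and with no delay. After a $j$-challenge in round $r$, the rules in force are (R1), (R3) for counter $j$, and the following one.
\begin{enumerate}[label=(R\arabic*),start=5]
\item The controller plays only ticks and the letters $\ev{probe}$, $\ev{col}$, $\ev{col}'$, $\ev{left}$, $\ev{right}$ of counter $j$. The markers $\ev{left}_j$ and $\ev{right}_j$ recur exactly one time unit after their previous occurrences in each of the rounds $r+1,\dots,r+N-1$, and nowhere else. From round $r+N$ on, it plays only ticks.
\end{enumerate}

Let $\mathit{Legal}$ be the set of finite words in which no rule has been broken so far. An unfinished pattern counts as a breach once its round ends. Let $\mathit{Foul}$ be the set of words with a $\ev{chk}$ that is not a challenge. Let $\mathit{Done}$ be the set of words with a challenge followed by at least $N$ ticks. The numbers $k,K,N,\ell_0,m_0,a,b$ are fixed. Every timing condition compares the time since the last occurrence of some kind of letter with $0$ or $1$. So these three languages are accepted by \DTA s that can be computed from $M$.

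\paragraph{The two instances.}
Say that an event \emph{precedes a $j$-challenge} if it satisfies $\mathbf F(\ev{right}_j\wedge\mathbf X\,\ev{chk})$. The selector $\gamma$ picks the following events, for any $j$, and labels them $\sigma$:
\begin{itemize}[nosep]
\item $\ev{hist}_{j,p,\sigma}$, if it precedes a $j$-challenge and exactly $p$ ticks lie between it and $\ev{chk}$;
\item $\ev{spine}_{j,\sigma}$, if it precedes a $j$-challenge and some $\ev{open}_j$, but no tick, lies between it and $\ev{chk}$;
\item $\ev{probe}_{j,\sigma}$ and $\ev{col}_{j,\sigma}$, if no $\ev{open}_j$ occurs later, and the event either precedes a $j$-challenge or has no later $\ev{chk}$.
\end{itemize}
All these conditions can be written in \LTL. The selector $\gamma'$ is the same with $\ev{col}'$ in place of $\ev{col}$. With $\triangle$ for symmetric difference, the specification is
\[
S_M=\mathit{Foul}\ \cup\ \Big(\mathit{Legal}\cap\big(\overline{\mathit{Done}}\cup(L[\gamma]\mathbin{\triangle}L[\gamma'])\big)\Big).
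\]

Consider a word in $\mathit{Legal}\cap\mathit{Done}$ that is not in $\mathit{Foul}$. Suppose that the challenged triple belongs to counter $j$ and has times $r+s$, $r+t$, $r+t'$ in round $r$. After translation by $-r$, the two selected words are $wy$ and $wy'$, where $w$ is the history of counter $j$ for round $r$. By (R3) and (R5), the pair $(y,y')$ is a test within $[0,N)$ with interval $[t,t']$, and it meets the bound $K$. Moreover, $y$ coincides with the spine on $[0,s)$. The word satisfies $S_M$ exactly when this test succeeds on $w$.

\begin{proposition}\label{prop:reduction}
The controller has a winning strategy for $S_M$ if and only if $M$ halts.
\end{proposition}

\begin{proof}
Suppose that the controller has a winning strategy. Consider the play in which the environment accepts every proposal. Time diverges in this play, and the rules are obeyed. So it defines a path of instructions and vectors $v_r,v_r'$ for all $r\ge k$.

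Fix a counter $j$ and a round $r+1>k$. Let $w$ and $x$ be its history and spine. For each triple of markers of $j$ in this round, the environment could have challenged right after the triple and accepted everything else. The controller wins that play as well. So time diverges in it, a prefix reaches $\mathit{Done}$, and the resulting test succeeds on $w$. The three markers were played before the challenge. Hence the test has the interval seen in the unchallenged play, and it coincides with $x$ before the time of $\ev{open}_j$.

These tests together form an offer for $w$ of size $m_0+b\,v_{r+1}(j)$. The history $w$ has $\ell_0+a\,v_r'(j)$ instants. By Lemma~\ref{lem:rate},
\[
m_0+b\,v_{r+1}(j)\ \le\ g\big(\ell_0+a\,v_r'(j)\big)\ =\ m_0+b\,v_r'(j).
\]
Thus $v_{r+1}\le v_r'$. We have an infinite lossy run, and $M$ halts by~\eqref{eq:lossy}.

Conversely, suppose that $M$ halts. Take an infinite run $(v_r)_{r\ge k}$ of $M'$ with no losses. For each $r\ge k$ and each counter $j$, Lemma~\ref{lem:rate} gives an offer $O_{r,j}$ of size $m_0+b\,v_r(j)$ whose history has $\ell_0+a\,v_r(j)$ instants. We adjust these offers by induction on $r$. An element of $G$ can map the classes of the instants of $O_{r+1,j}$ to any increasing tuple in $(0,1)$ of the same length. Choose one that interleaves them with the numbers $s_i$ of $O_{r,j}$ as (R4) requires. The controller fixes all these choices before the play begins.

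While it is not interrupted, the controller plays the ticks of the run and all the offers, with $O_{r,j}$ translated by $r$. It plays the history with $\ev{hist}$ letters in rounds $r-k,\dots,r-1$, and the spine with $\ev{spine}$ letters in round $r$. For the $i$-th test, it plays:
\begin{itemize}[nosep]
\item the markers at $s_i$, $t_i$ and $t_i'$;
\item the events of $y_i$ in $[s_i,t_i)$, with $\ev{probe}$ letters;
\item the events of $y_i$ at $t_i$, with $\ev{col}$ letters, and their primed copies at $t_i'$.
\end{itemize}
Among simultaneous events, ticks come first and $\ev{open}$ markers next, and the blocks of (R3) are kept together. Each round has finitely many events, so time diverges, and all rules are obeyed.

If the $i$-th triple of $O_{r,j}$ is challenged, the controller plays the rest of $y_i$ and $y_i'$ as (R5) prescribes. The selected words are then $wy_i$ and $wy_i'$, where $w$ is the history of the offer, so the test succeeds. If the environment commits a foul, the controller proposes delay $1$ forever. It wins in all cases.
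\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:general}
Let $L$ be definable in metric \MSO{} and have a horizon. The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $L$ is deterministic;
\item $L$ has finite memory;
\item synthesis is decidable for $\Spec(\{L\})$.
\end{enumerate}
If they fail, synthesis is undecidable already for specifications with two instances of $L$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:memory} gives the equivalence of (i) and (ii). Proposition~\ref{prop:det} shows that (i) implies (iii), since \DTA s are closed under Boolean operations. If (ii) fails, Proposition~\ref{prop:reduction} reduces the halting problem for two-counter machines to synthesis.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi$ be any set of \EMITL{} formulae. Synthesis is decidable for $\Spec(\Phi)$ if and only if every formula in $\Phi$ is deterministic. It is decidable whether a given \EMITL{} formula is deterministic, and if it is, an equivalent \DTA{} can be computed.
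\end{theorem}

\begin{proof}
By Proposition~\ref{prop:horizon} and Theorem~\ref{thm:memory}, we can compute the memory of a formula and so decide whether it is deterministic. If it is, enumerate \DTA s until an equivalent one is found. Equivalence can be checked because we have \TA s for the formula and for its complement. With Proposition~\ref{prop:det}, this gives one synthesis algorithm for all specifications built from deterministic formulae. If some formula in $\Phi$ is not deterministic, apply Theorem~\ref{thm:general} to it.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $L$ be given by a \TA{} or by a formula of \MTL, \TPTL{} or metric \MSO. For $D\in\N$, let $L_D$ consist of its words of duration at most $D$. It is decidable whether $L_D$ is deterministic, and this is the case exactly when synthesis is decidable for $\Spec(\{L_D\})$. If some $L_D$ is not deterministic, then synthesis is undecidable for $\Spec(\{L\})$.
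\end{corollary}

\begin{proof}
We check that $2D+2$ is a horizon for $L_D$. A history that starts before $-D$ admits no nonempty accepted continuation. If it is in $L_D$, it is equivalent to its translate starting at $-D-1$. If not, it is equivalent to a history with events at $-D-1$ and $0$. This gives (H1).

A continuation accepted after a nonempty history lies within $[0,D]$. If a continuation accepted after the empty history starts later than $D+1$, translate it to start at $D+1$. It is still accepted after the empty history and after no other. This gives (H2), so Theorems~\ref{thm:memory} and~\ref{thm:general} apply.

For the last claim, $L_D[\gamma]$ is the intersection of $L[\gamma]$ with an instance of the deterministic language of words of duration at most $D$. That instance is deterministic by Proposition~\ref{prop:det}.
\end{proof}

\section{Conclusion}

For \EMITL{} over finite words, synthesis is decidable exactly for the deterministic fragments, once formulae may be applied to selected events and combined with a plant. Determinism can itself be decided. A search for decidable fragments of this kind is therefore a search for formulae with finite memory.

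Three questions remain open. We have not determined the complexity of testing determinism. We do not know whether the dichotomy holds for \TA s without a horizon. Finally, we have not treated formulae over infinite words. There a property may need unbounded memory only in the limit, and history-deterministic \TA s give decidable games beyond the deterministic languages~\cite{BHLST23}.

\appendix
\section{Proof of Proposition~\ref{prop:det}}\label{app:det}

\begin{proof}
Take a complete \DTA{} for $L$ with clock set $X$. Let $\mathcal H$ consist of the truth assignments to the subformulae of $\gamma$, together with a symbol $\mathit{end}$. The assignment at a position is a function $\mathit{prev}(a,h)$ of its letter $a$ and of the assignment $h$ at the next position, where $h=\mathit{end}$ if there is none.

After any prefix, each guess $h\in\mathcal H$ for the next position determines the assignments at all earlier positions. It therefore determines a selected word and a configuration $c_h$ of the \DTA. (If a guess makes several $\gamma_\sigma$ true at once, use the first of them in a fixed order.) We maintain all the $c_h$. On an event with letter $a$, the new $c_h$ is obtained from the old $c_{\mathit{prev}(a,h)}$. It reads the event as $\sigma$ if $\mathit{prev}(a,h)$ makes $\gamma_\sigma$ true, and it skips the event if there is no such $\sigma$.

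These configurations mention at most $|\mathcal H||X|$ reset times. So $|\mathcal H||X|+1$ clocks suffice, with the location recording which clock stands for which. The new automaton accepts when $c_{\mathit{end}}$ is accepting.

For synthesis we use the region argument of~\cite{AFHMS03}. Add to a complete \DTA{} for the specification a clock that is reset at every event at which its value is at least $1$. Time diverges exactly when this clock is reset infinitely often. As time elapses, two configurations in the same region pass through the same regions in the same order.

The game is therefore equivalent to a finite one. In it, the controller proposes a letter and a time successor of the current region. The environment either accepts, or picks one of its own letters and a time successor that comes no later. The winning condition is an $\omega$-regular property of the sequence of moves. By the B\"uchi--Landweber theorem, this game is determined and its winner can be computed.
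\end{proof}

\end{document}
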